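# Scaling Relations for Avalanches of a Tip-Driven Line in a Random Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an elastic line in short-range disorder, pulled at one end by a spring of stiffness $k=m^2$. We prove that avalanches longer than $r$ occur at the rate $\min(1,kr)/W(r)$, up to subpolynomial factors, where $W(r)$ is the width of a pinned segment of length $2r$. No scaling hypothesis is needed. Whenever $W(r)\sim r^\zeta$, this gives the size exponents $\tau=2-2/(1+\zeta)$ for small avalanches and $\tau=2-1/(1+\zeta)$ for large ones, with crossover length $m^{-2}$. For $\zeta>1$ we also determine the motion near the driven point. The mean profile starts linearly, so its exponent is $\theta=1$ rather than the numerical estimate $0.85$. Large tip jumps have exponent $(2\zeta-1)/(\zeta-1)$, which at $\zeta=5/4$ is $6$ rather than the predicted $4.1$.

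## Introduction

A slowly driven elastic line in a random medium advances by avalanches, as do domain walls, vortices and faults [1,2]. Their sizes follow a power law $P(S)\sim S^{-\tau}$. For uniform driving, Narayan and Fisher [3] conjectured

$$\tau=2-\frac{2}{1+\zeta},\tag{1}$$

where $\zeta$ is the depinning roughness exponent. For a line dragged by one end, as in the Oslo rice pile, Paczuski and Boettcher [4] argued from a conservation law that

$$\tau=2-\frac{1}{1+\zeta}.\tag{2}$$

Aragón, Kolton, Le Doussal, Wiese and Jagla [5] joined the two cases by pulling the tip with a spring. Simulations and scaling arguments gave (1) below the length $m^{-2}$ and (2) above it. They also measured a profile $\langle S_x\rangle\sim x^\theta$ near the tip, with an unexplained exponent $\theta\simeq0.85$. From it they predicted a tip-jump exponent $4.1$, but their data decayed faster.

Later work supports $\zeta=5/4$ numerically and heuristically [6,7]. Exact size laws and tip-driven shapes are known for the Brownian force model [8,9], whose disorder has long-range correlations. For the related activated random walk, Johnson, Junge and Meisel [10] prove a lower bound on the avalanche tail and conjecture that a fluctuation exponent governs it. We know of no published proof of (1) or (2) for a line in short-range disorder.

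Here we prove both relations and their crossover for the tip-driven line, and we correct the two exponents at the tip.

Several tools come from earlier work. The sum rule is that of [4]. Barriers are standard in rigorous pinning theory [11], and the tilt symmetry gave rigorous scaling relations for ground states in [12]. The variable $Y$ below is close in spirit to layer percolation [13]. The martingale estimate and the choice of a record scale follow ideas from first-passage percolation [14,15]. Counting the positions of the tip resembles Molchan's treatment of persistence [16].

## Model and Methods

**The model.** Particles $u_0,\dots,u_L$ are joined by unit springs. Each moves in its own *column* of narrow wells. The wells $(p,f)$, with position $p$ and threshold $f$, form a Poisson process of intensity $dp\,\mu(df)$. Columns are independent.

We assume that $\int e^{c|f|}\mu(df)<\infty$ for some $c>0$. We also assume that $\bar\mu(y)=\mu[y,\infty)$ is positive, with $\log\bar\mu(y+1)/\log\bar\mu(y)\to1$ as $y\to\infty$. Exponential thresholds qualify, as do the Gaussian ones simulated in [5].

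In terms of the slopes $g_x=u_{x+1}-u_x$, the forces are

$$\Phi_0=g_0+k(w-u_0),\qquad \Phi_x=g_x-g_{x-1},\qquad \Phi_L=-g_{L-1}.$$

We take $L^{-B}\le k\le1$ with $B$ fixed. This includes rigid driving, since clamping the tip to $w$ is the case $k=1$ for the remaining particles.

A particle is stable if it sits in a well with $\Phi_x\le f$. Otherwise it advances to the next well. By the no-passing property [17], the steady state is the least stable configuration $U^w$.

An avalanche is a jump of $w\mapsto U^w$, with local sizes $S_x$ and size $S=\sum_xS_x$. If $S_x=0$, nothing beyond $x$ moves, so the moving sites are $0,\dots,\ell-1$. Let $\nu(A)$ be the mean number of avalanches with property $A$ per unit of $w$, and $\nu[X]$ the corresponding mean sum of $X$. Since $U^w-w$ is stationary,

$$\nu[S_x]=1.\tag{3}$$

To define the roughness, clamp a segment $[-r,r]$ at $u_{\pm r}=0$. Let $Z_r$ be the midpoint of its least stable configuration, and let $W(r)$ be the standard deviation of $Z_r$. A uniform force would only add a deterministic parabola, so $W$ is the usual depinning width.

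**Conventions.** We write $a\lesssim b$ for $a\le L^{o(1)}b$, and $a\approx b$ when this holds both ways. The symbol $\tilde O(b)$ denotes a quantity of modulus $\lesssim b$. The relation $a\ll b$ means that $a/b$ is at most a negative power of $L$.

Throughout, $M=\lceil L^\delta\rceil$ with $\delta>0$ small, and $C$ denotes constants independent of $\delta$. A bound valid up to $M^C$ for every small $\delta$ is therefore valid up to $L^{o(1)}$.

An event is *negligible* if its probability is below every power of $1/L$. A configuration is *in range* if it is bounded by a fixed, arbitrarily large power of $L$. We use the columns $|x|\le n$, where $n$ is the power of two in $[L^2,2L^2)$.

**Barriers.** Let $F_x(u)$ be the maximum of $f-2(u-p)$ over the wells of column $x$ with $p\le u$. A *barrier* is a real configuration with $\Phi_x\le F_x(u_x)$ at every unclamped site.

Stable configurations are barriers, and so are pointwise minima of barriers. Lowering $u_x$ to the well attaining $F_x(u_x)$ preserves a barrier. Hence the least barrier is the least stable configuration. It increases with $w$ and with the clamped values, and decreases when wells are added. Its restriction to any interval is least for the end values taken there. We call such configurations *minimal*.

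The function $F_x(u)+2u$ is nondecreasing, and $F_x(0)$ has exponential tails. A union bound gives $|F_x(u)|\le\Xi\log(n+|u|)$ for all $x,u$, where $\Xi$ has an exponential tail uniformly in $L$. Thus least configurations exist and, for data in range, are bounded by a power of $L\Xi$. Negligible events can consequently be dropped from all expectations below.

Outside a negligible event, $|F|\lesssim1$ in range. Lowering $u_0$ or $u_L$ by one must destroy the least barrier, so $U^w$ satisfies

$$g_0=-k(w-u_0)+\tilde O(1),\qquad g_{L-1}=\tilde O(1).\tag{4}$$

We use three further facts.

- *Tilt symmetry.* Shifting the columns by a deterministic affine function of $x$ preserves their law. So the least configuration on $[-s,s]$ with ends $a,b$ has midpoint distributed as $(a+b)/2+Z_s$.
- *Fresh disorder.* Whether a configuration is least depends only on the wells at or behind it. By the Mecke formula [18], conditionally on these wells, those ahead of it are still Poisson.
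- *Harris inequality.* Two decreasing events of a Poisson process are positively correlated [18, Theorem 20.4].

**Centring.** Let $Y(R)$ be the largest slope $g_R$ of a barrier on $[0,R+1]$ with $u_0=u_1=0$. By the bound on $F$, the optimal barrier stays in range outside a negligible event, and $\mathbb EY(n)=O(n\log n)$.

Adding a constant to all thresholds only adds a parabola to the line and shifts $w$. It changes neither $\nu$ nor $W$. We choose this constant so that $\mathbb EY(n)=0$, and set

$$V(r)=\max\Big(1,\ \max_{s\le r}\|Z_s\|/s\Big),\qquad \|Z\|^2=\mathbb EZ^2 .$$

The first two lemmas show that $V$ controls all slopes and grows at most like a square root. For $i<j$ we call $g_j-g_i$ a *rise*.

**Lemma 1.** *Outside a negligible event, for all $0<j-i\le n$, every barrier in range has $g_j-g_i\lesssim V(j-i)$, and every minimal configuration in range has $|g_j-g_i|\lesssim V(j-i)$.*

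By subdividing the interval, $V(j-i)$ may be replaced by $V(s)$ whenever $j-i=O(s)$.

*Proof.* Fix a large $K$. Suppose no rise within $2s$ consecutive slopes exceeds $v$, where $v\ge M^5V(s)$. This holds for $s=1$. We show that no rise within $2Ms$ slopes exceeds $Kv$, except with probability $L^{-A}$, where $A\to\infty$ with $K$. Iterating $O(1/\delta)$ times then proves the first claim.

Take a shortest interval with rise above $Kv$. Its slopes lie in a window of width $(K+1)v$. Consider the chord slopes between successive multiples of $s$. From first to last they increase by at least $(K-2)v$, in at most $2M$ steps, each at most $v$. At least $K-4$ steps therefore exceed $v/M$.

Put $h=sv/(4M)$. At such a step, round the two ends of the surrounding block of length $2s$ down to $a,b\in h\mathbb Z$. The least configuration with these ends has midpoint below $(a+b)/2-h$. For a given block and given $a,b$, Chebyshev's inequality bounds this probability by $16M^{-8}$.

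Choose $N=\lfloor(K-4)/2\rfloor$ such blocks with disjoint interiors, so that the events are independent. The first block and its ends have polynomially many choices. Each further one has $O(K^2M^5)$ choices, because the slopes lie in a known window. The total probability is at most $L^{C}\,O(K^2M^{-3})^{N-1}$, as required.

For the second claim, note that $|Z_s|\le2sV(s)$ with probability at least $3/4$. Every slope in the left half is at least the chord slope of the right half minus $\tilde O(V(s))$, and symmetrically. So with probability at least $1/2$ there is a stable configuration in a tube $|u|\le H$, with $H\approx sV(s)$ and both ends at zero.

Translates of this tube by $3H,6H,\dots$ contain independent wells, and a stable configuration in any of them bounds $Z_s$ from above. Using $\log^2L$ translates gives $Z_s\lesssim sV(s)$ outside a negligible event. The matching lower bound follows from the first claim.

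Monotonicity and a union bound over integer end values now give

$$|u_{x+s}+u_{x-s}-2u_x|\lesssim sV(s)$$

for all minimal configurations in range. Summing over dyadic scales shows that, for dyadic $s$, both $g_x$ and $g_{x+s-1}$ are within $\tilde O(V(s))$ of the chord slope of $[x,x+s]$. Hence $|g_{x+s}-g_x|\lesssim V(s)$. Expanding $j-i$ in binary finishes the proof. ∎

**Lemma 2.** *For $s\le R\le n/4$, $\ V(R)\lesssim\Gamma(R):=(R/s)^{1/2}V(s)$.*

*Proof.* We first show that $Y(R)$ concentrates, for $2s\le R\le n$. Divide the columns into $O(R/s)$ blocks of between $s+1$ and $2s+2$ columns. Let $v\approx V(s)$ exceed $|F|$ and the bounds of Lemma 1 on one block.

Resample a block $[x,y]$, and let $c$ be the chord slope there of the old optimal barrier. By Lemma 1, $g_y-v\le c\le g_{x-1}+v$. Keep that barrier up to $x$. On $[x,y]$ use the least configuration of the new block with chord slope $c-3v$. Beyond $y$, add to both the barrier and the wells the affine function with value $-3v(y-x)$ at $y$ and slope $-6v$.

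The slope drops by at least $v$ at each junction, so the result is a barrier. Its final slope is lower by $6v$, and the shift preserves the law of the later columns. The increments of the Doob martingale of $Y(R)$ therefore have all $L^p$ norms $\lesssim V(s)$. Burkholder's inequality gives $|Y(R)-\mathbb EY(R)|\lesssim\Gamma(R)$ outside a negligible event.

Any barrier can be made to start from integer values: round its second point down and lower its first by $\tilde O(1)$. A union bound over these starts gives

$$g_{i+R}-g_i\le\mathbb EY(R)+\tilde O(\Gamma(R))$$

for all barriers in range. Continuing an optimal barrier through independent columns gives superadditivity. Together these yield

$$0\le \mathbb EY(2R)-2\,\mathbb EY(R)\lesssim\Gamma(R).$$

Since $\mathbb EY(n)=0$, summation gives $|\mathbb EY(R)|\lesssim\Gamma(R)$ for dyadic $R\ge 2s$. By binary expansion and Lemma 1, every rise over a distance $O(R)$ is then $\lesssim\Gamma(R)$. In particular $-Z_R\lesssim R\,\Gamma(R)$.

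Finally, take a dyadic $N\in[2R,4R)$. The optimal barrier for $Y(N)$ starts with slope $0$ and ends with slope $\tilde O(\Gamma(R))$. By the rise bound, all its slopes are $\tilde O(\Gamma(R))$. Comparison with this barrier and the tilt symmetry give $Z_R\lesssim R\,\Gamma(R)$. ∎

**Lemma 3.** *Let $s\le L$.*

*(i) Let $\psi_0,\dots,\psi_N$ be deterministic and in range, and put $d_i=\psi_i-(\psi_{i-1}+\psi_{i+1})/2$. Suppose $\mathbb P(|Z_s-d_i|>b)\ge q$ for all $i$, where $b\ge1/L$ and $N\ge q^{-1}\log^2L$. Outside a negligible event, no minimal configuration in range equals $\psi$ plus an affine function, to within $b/4$, at $N+1$ consecutive multiples of $s$.*

*(ii) If $\|Z_s\|\approx sV(s)$, there is $\eta\approx sV(s)$ with $\mathbb P(Z_s\ge\eta)\approx\mathbb P(Z_s\le-\eta)\approx1$.*

*Proof.* (i) Round the affine function to one of polynomially many, so that the configuration is within $b/2$ of a fixed sequence. In block $i$, use as ends this sequence lowered by $b/2$, and then raised by $b/2$. By monotonicity, one copy of $Z_s$ must be at most $d_i+b$ and another at least $d_i-b$. These conditions fail with probability at least $q/2$, independently for even $i$. A union bound completes the argument.

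(ii) Put $b=\|Z_s\|/2$. Since $|Z_s|\lesssim sV(s)$ outside a negligible event, $\mathbb P(|Z_s|>b)\approx1$. So (i) applies with $\psi=0$ and $N\approx1$.

For the least configuration on $[0,Ms]$ with zero ends, set

$$z_i=u_{is}-\tfrac12\big(u_{(i-1)s}+u_{(i+1)s}\big).$$

By (i), every run of $N+1$ grid points contains one with $|z_i|\ge b/(4N^2)$. Thus $\sum|z_i|\gtrsim MsV(s)$. On the other hand, the sum of the $z_i$ telescopes, and Lemmas 1 and 2 give

$$\Big|\sum_iz_i\Big|\lesssim M^{1/2}sV(s).\tag{5}$$

Hence some $z_i\ge2\eta$ and some $z_j\le-2\eta$, with $\eta\approx sV(s)$.

The configuration is bounded by $\tilde O(M^{3/2}sV(s))$. Rounding block ends to multiples of $\eta$ therefore leaves $\lesssim M^4$ choices of block and ends. A union bound gives $\mathbb P(\pm Z_s\ge\eta)\gtrsim M^{-4}$. ∎

The next lemma is the main step. Its proof cuts a stretch out of a stable line and inserts a more strongly pinned one.

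**Lemma 4.** *Fix $\alpha>0$ and let $L^\alpha\le r\le L$.*

*(i) $\|Z_r\|\approx rV(r)$.*

*(ii) If $kr\le1$, the probability that the tip ever rests in a given interval of length $rV(r)$ is $\lesssim kr$.*

*Proof.* Let $\pi(h)$ be the probability in (ii) for an interval of length $h$. By covering, it suffices for (ii) to show $\pi(h)/h\le M^Ck/V(r)$ for one $h\le rV(r)$.

Let $w(a)=\sup\{w:U^w_0\le a\}$. Since $w(a)-a$ is stationary, Markov's inequality gives

$$\mathbb P\big(w(a)-w(0)\ge b\big)\le a/b.\tag{6}$$

Choose $s\le r/M^4$ to maximise $V(s)s^{-\delta}$. Lemma 2 gives $V(r)\lesssim M^3V(s)$.

*Case $s<M$.* Here $V(r)\lesssim M^4$, so it suffices to show $\|Z_r\|\gtrsim r$ and $\pi(1)\lesssim k$. Our assumption on $\mu$ implies $\bar\mu(y+1)\ge L^{-\varepsilon}\bar\mu(y)-L^{-A}$ for all $y$, for any fixed $\varepsilon,A>0$ and large $L$. Consider the event that a column has a well with $f\ge e(p)$ in a given interval, for a given function $e$. Replacing $e$ by $e+1$ lowers its probability by at most a factor $L^{o(1)}$, up to a negligible term.

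For (i), put $z=2\|Z_r\|$ and condition on all columns but the middle one. The event $Z_r\le z$ has the above form, with $e(p)$ the force exerted by the two least half-lines. By the tilt symmetry, raising the left end to $r$ replaces $e$ by $e+1$ in law. Hence $\mathbb P(Z_r+r/2\le z)\gtrsim1$, which forces $\|Z_r\|\gtrsim r$.

For (ii), condition on everything except the wells of column $0$ with $p>0$. A visit to $(0,1]$ requires a well there that holds the tip at $w=w(0)$. A margin of one in its threshold gives $w(1)\ge w(0)+1/k$. Then (6) gives $\pi(1)\lesssim k$.

*Case $s\ge M$.* Put $t=\lfloor s/M\rfloor$. By the choice of $s$, we have $V(s)=\|Z_s\|/s$ and $V(t)\le M^{-\delta}V(s)$. Let $v\approx V(t)$ exceed $|F|$ and the bound of Lemma 1 at distance $t$. Then $v\ll V(s)\lesssim M^{1/2}v$.

A *piece* is a configuration on an interval, stable at its interior sites. Its *end states* are the position and slope at each end. We round positions to multiples of $tv$ and slopes to multiples of $v$.

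*Joining.* Suppose one piece ends at $x$ and another begins at $x+t$, and let $c$ be the chord slope of the gap. If

$$g_{x-1}-2v\ge c\ge g_{x+t}+2v,$$

filling the gap with its least configuration produces a barrier. Given only the rounded end states, we can arrange this by an affine shift of either piece, losing $O(v)$ of slope across the gap.

*A strong piece.* By Lemma 3(ii), with probability $\approx1$ the least configuration on a segment of length $2s$ contains a rise of at least $2G$, where $G\approx V(s)$. Move the two sites of this rise to multiples of $t$, which changes it by at most $2v$.

There are at most $M^C$ choices of these sites and of the rounded end states. So we can fix a length $l\le2s$ and rounded end states with the following property. With probability at least $M^{-C}$, there is a piece of length $l$ with these end states, whose slopes vary by $\tilde O(V(s))$ and whose last slope exceeds its first by at least $G$. The same holds after any translation and affine shift.

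*Surgery.* Place $M$ consecutive stretches $[x,y]$ of length $l+2t$ in $J=[0,5Ms]$, the first starting at $x=1$ and each next one at $y+1$. For a minimal configuration, the quantities $g_y-g_{x-1}$ sum to $\tilde O(M^{1/2}V(s))$. One of them is thus at most $\tilde O(M^{-1/2}V(s))\ll G$.

Remove that stretch, leaving a left and a right piece. Join a strong piece on $[x+t,y-t]$ to the right piece. Then join the left piece after adding an affine function $\varphi$ to it. The rounded end states at $x$ and $y$, measured from any reference line, determine $\varphi$, and

$$\varphi'\le-G/2,\qquad|\varphi|\lesssim MsV(s)\ \text{ on }J.\tag{7}$$

*Proof of (i).* Apply the surgery to the least configuration on $[-r,r]$, on the event $Z_r\le z=2\|Z_r\|$. Take as reference the tangent line of the right piece at $y$. There are at most $M^C$ choices of stretch and rounded states. For one choice, the following has probability at least $M^{-C}$: there exist left and right pieces with these states, with $u_{\pm r}=0$ and $u_0\le z$.

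The two pieces use disjoint columns, so shifting the left columns by the deterministic $\varphi$ does not change this probability. Condition on the outer columns and select such pieces. The strong piece then exists in the required place with probability at least $M^{-C}$.

Joining gives a barrier with ends $\varphi(-r)$ and $0$, and midpoint at most $z+\varphi(0)$. By (7) and the tilt symmetry,

$$\mathbb P(Z_r\le z-rG/5)\ge M^{-C}.$$

Either $z\ge rG/10$, or this bounds $\|Z_r\|$ from below. In both cases $\|Z_r\|\ge M^{-C}rV(r)$.

*Proof of (ii).* Put $h=M^2sV(s)$, so that $kh\ll G$. Minimal configurations are affine on $[0,10Ms]$ up to an error $\ll h$.

Let $U^*$ be the least configuration with the tip clamped at $0$. Condition on the $\sigma$-field $\mathcal F$ of wells at or behind it, which determines $w(0)$. Let $A$ be the event that the tip visits $(h,2h]$, and let $E$ be the event $w(3h)\ge w(0)+G/(4k)$.

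On $A\setminus E$, some $\gamma=U^w$ has $\gamma_0\in(h,2h]$ and $0\le k(w-w(0))\le G/4$. By (4), its first slope is within $G$ of $-kw(0)$, and exceeds $-kw(0)$ by at most $o(G)$. Since $\gamma\ge U^*$ and both are nearly affine, $\gamma-U^*\ge(1/2-o(1))h$ on $J$.

Call the *type* of $\gamma$ its chosen stretch together with its rounded states at $0,x,y$. The preceding bounds confine the type to an $\mathcal F$-measurable set of at most $M^C$ elements. For each type, let $\psi$ be the line defined by the state at $0$. Keep only types with $\psi-U^*\ge h/3$ on $J$.

For each type consider two events. The first is that a left piece with the prescribed states exists within $h/20$ of $\psi$. The second is that a right piece with the prescribed state exists and is stable up to the free end. Given $\mathcal F$ they are independent, with probabilities $P_{\rm l}$ and $P_{\rm r}$. Up to a negligible term,

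$$\mathbb P(A\setminus E\mid\mathcal F)\le\sum_{\rm types}P_{\rm l}P_{\rm r}.$$

The left tube, its shift by $\varphi$, and the required strong piece all lie ahead of $U^*$, in fresh disorder. Thus the shifted left piece, the strong piece and the right piece coexist with conditional probability at least $M^{-C}P_{\rm l}P_{\rm r}$.

Joining them puts the tip in $(0,3h)$, with first slope at most $-kw(0)-G/3$. The result is a barrier at $w=w(0)+G/(4k)$, so $E$ occurs. Summing over types gives $\mathbb P(A)\le M^C\mathbb P(E)$, up to a negligible term. By (6), $\pi(h)\le M^Ckh/G$. ∎

Lemmas 2, 3(ii) and 4(i) now give, for $L^\alpha\le r\le L$,

$$W(r)\approx rV(r),\qquad r\lesssim W(r)\lesssim r^{3/2}.\tag{8}$$

The last lemma shows that a long avalanche moves at least as far as an independent sample would.

**Lemma 5.** *Condition on the wells at or behind the configuration $\gamma$ from which an avalanche starts. Choose $0\le x<z<y\le r$ from this information. Suppose the least configuration on $[x,y]$ with ends $\gamma_x,\gamma_y$, in an independent medium, is at least $\gamma_z+\eta$ at $z$ with probability at least $q$. Then, conditionally,*

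$$\mathbb P(\ell>r,\ S_z\ge\eta)\ge q\,\mathbb P(\ell>r).$$

*Proof.* Build the independent medium from the true wells ahead of $\gamma$ and new wells behind it. Let $\tilde U$ be its least configuration with the stated ends. On $\{\ell>r\}$, the final state of the avalanche uses only wells ahead of $\gamma$ on $[x,y]$, so it lies above $\tilde U$. The events $\{\ell>r\}$ and $\{\tilde U_z\ge\gamma_z+\eta\}$ are both decreasing. Apply the Harris inequality. ∎

## Results

**Global sizes and the crossover.**

**Theorem 1.** *Fix $\alpha,B>0$. Uniformly for $L^\alpha\le r\le L^{1-\alpha}$ and $L^{-B}\le k\le1$,*

$$\nu(\ell>r)\ \approx\ \nu\big(S>rW(r)\big)\ \approx\ \rho(r):=\frac{\min(1,kr)}{W(r)}.$$

If $W(r)=r^{\zeta+o(1)}$, then in the corresponding range of sizes

$$\nu(S>s)\approx\begin{cases}k\,s^{-(\zeta-1)/(1+\zeta)},& s\le k^{-(1+\zeta)},\\[2pt] s^{-\zeta/(1+\zeta)},& s\ge k^{-(1+\zeta)}.\end{cases}$$

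Writing the tail as $s^{1-\tau}$ gives (1) and (2), with crossover length $1/k=m^{-2}$ and crossover size $m^{-2(1+\zeta)}$.

*Proof.* For $w\le w'$, put $D=U^{w'}-U^w\ge0$. Let $\sigma=k(w'-w-D_0)$ be the change in the spring force. Lemma 1 and (4) give, for $x\le R$,

$$D_x=D_0-\sigma x+\tilde O(RV(R)),\qquad D_{x+1}-D_x=-\sigma+\tilde O(V(R)).\tag{9}$$

For a single avalanche $\sigma=-kS_0$, so

$$S_x=(1+kx)S_0+\tilde O(xV(x)).\tag{10}$$

*Lower bound on extensions.* If $D_r=0$, then also $D_{r+1}=0$. By (9), $|\sigma|\lesssim V(r)$ and $D_0\lesssim rV(r)$. Therefore

$$w'-w=D_0+\sigma/k\lesssim1/\rho(r).$$

So, outside a negligible event, a driving interval of suitable length $\approx1/\rho(r)$ contains an avalanche with $\ell>r$. Hence $\nu(\ell>r)\gtrsim\rho(r)$.

*Upper bound on extensions.* This part holds for all $L^\alpha\le r\le L$. Put $s=\lfloor r/M\rfloor$. Lemmas 3(ii) and 4(i) provide $\eta\approx sV(s)$ with $\mathbb P(Z_s\ge\eta)\approx1$. By (5), the configuration before an avalanche has a block with $z_i\le\eta/2$. Lemma 5 on that block gives

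$$\nu(\ell>r)\lesssim\nu\Big(\max_{i<M}S_{is}\ge\eta/2\Big).\tag{11}$$

By the sum rule (3), the right side is at most $2M/\eta\le M^C/W(r)$. This settles $kr\ge1$.

For $kr\le1$, consider an interval of tip positions of length $H=rV(r)$. Between two states with tips in it, $D_0\le H$ and $-\sigma\le kH$. By (9), each site $x\le r$ advances by $\lesssim H$. Thus at most $M^C$ of the avalanches counted on the right of (11) start from this interval.

By stationarity, rates per unit of tip position equal rates per unit of $w$. Lemma 4(ii) therefore bounds (11) by $M^Ckr/H$, as required.

*Sizes.* If $\ell\le L$, then $S_\ell=0$, and (10) gives

$$S_0\lesssim\frac{\ell V(\ell)}{1+k\ell},\qquad S\lesssim\ell^2V(\ell).\tag{12}$$

So $S>rW(r)$ requires $\ell>r/M$, which proves the upper bound.

Conversely, take $w'-w=M/\rho(r)$. Then $\sum_{x=r}^{2r}D_x\ge r^2V(r)$. Otherwise (9) and $D\ge0$ would give $|\sigma|\lesssim V(r)$ and $D_0\lesssim rV(r)$, and hence $w'-w\lesssim1/\rho(r)$.

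Only avalanches with $\ell>r$ contribute to this sum. By the upper bound, there are at most $M^2$ of them with probability tending to one. One of them then has $S\ge r^2V(r)/M^2$. Such avalanches thus have rate at least $\rho(r)/(2M)$. Replacing $r$ by $2Mr$ and using Lemma 2 completes the proof. ∎

**Local jumps and the shape near the tip.**

**Theorem 2.** *Suppose $W(r)=r^{\zeta+o(1)}$ with $\zeta>1$. In the range of Theorem 1,*

$$\nu\Big(S_0>\frac{r^\zeta}{1+kr}\Big)\approx\rho(r).\tag{13}$$

*If moreover $kr\ge1$, the mean profile of avalanches with $\ell>r$ satisfies*

$$\langle S_x\rangle_{\ell>r}\approx(x+1/k)\,r^{\zeta-1},\qquad0\le x\le r.\tag{14}$$

Equation (14) says that $\theta=1$. Equation (13) gives the tip jump the exponent $2-1/\zeta$ for $S_0\le k^{-\zeta}$. For larger jumps, the tail of the force drop $kS_0$ is

$$\nu(kS_0>y)\approx y^{-\zeta/(\zeta-1)}.$$

This corresponds to a density exponent $(2\zeta-1)/(\zeta-1)$. Its value $6$ at $\zeta=5/4$ is consistent with the remark in [5] that the data fall faster than the predicted power $4.1$.

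*Proof.* By (8), $V(r)\approx r^{\zeta-1}$. The upper bound in (13) follows from (12) and Theorem 1.

For the lower bound, we find long avalanches that start from a configuration which fresh disorder is likely to overtake near the tip. Set

$$s=\lfloor r/M\rfloor,\qquad t=\lfloor sM^{-3/(\zeta-1)}\rfloor,\qquad\eta=ts^{\zeta-1}/M^2 .$$

Then $t^\zeta\ll\eta$. In this proof $C$ may depend on $\zeta$.

*Step 1: locating the line independently of the columns near the tip.* Resample columns $0,\dots,r$, and call the new steady state $U'$. Let $v\approx V(r)$ exceed $|F|$, the errors in (4), and the bound of Lemma 1 at distance $r$.

Keep $U^{w+T}$ on $[r,L]$. On $[0,r]$, replace it by the least configuration of the new medium with chord slope $g_r+2v$. This lowers the tip by at most $3rv$ and raises the first slope by at most $4v$. For $T=6v(r+1/k)\approx1/\rho(r)$, the result is a barrier at $w$. Exchanging the two media gives

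$$U^{-T}\le U'^{\,0}\le U^T\quad\text{on }[r,L].$$

Enlarge $T$ by a factor $L^{o(1)}$ so that $[-T,T]$ contains an avalanche with $\ell>r$ outside a negligible event.

By Theorem 1, the probability that one of the avalanches in $[-T,T]$ has $\ell>Mr$ is $\lesssim M^{1-\zeta}$. If none does, all $U^w$ with $|w|\le T$ agree with $U'^{\,0}$ at $Mr$ and $Mr+1$. On $[0,r]$ they then lie within $\tilde O((Mr)^\zeta)$ of a line that is independent of the original columns $0,\dots,r$.

*Step 2: finding a favourable start.* For $x=s,2s,\dots,Ms$, define

$$Q_x(u)=u_t-(1-t/x)u_0-(t/x)u_x .$$

For a least configuration on $[0,x]$, the law of $Q_x$ does not depend on the prescribed ends. Choose a quantile $e_x$ with

$$\mathbb P(Q_x>e_x)\le q\le\mathbb P(Q_x\ge e_x).$$

If a minimal configuration has $Q_x>e_x+\eta$, rounding its ends up to multiples of $\eta$ gives a least configuration with $Q_x>e_x$. Step 1 leaves at most $M^C$ choices of $x$ and rounded ends, independent of the relevant columns. Take $q=M^{-C'}$ with $C'$ large. With probability at least $1/2$, all $U^w$ with $|w|\le T$ then satisfy $Q_x\le e_x+\eta$ at every grid point.

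Such a configuration cannot also satisfy $Q_x\ge e_x-\eta$ at every grid point. If it did, then

$$u_x=u_0+\frac xt(u_t-u_0)-\frac xt\,e_x+O(s^\zeta/M),$$

which is a deterministic sequence plus an affine function and a small error. Lemma 3(i) excludes this. Its hypothesis holds with $b\approx s^\zeta$ because $Z_s$ fluctuates in both directions, by Lemmas 3(ii) and 4(i).

Hence avalanches with $\ell>r$ that start with $Q_x<e_x-\eta$ for some $x$ have rate $\gtrsim1/T$.

*Step 3: conclusion.* Lemma 5 on $[0,x]$ with $z=t$ gives $\nu(S_t\ge\eta)\gtrsim q/T$. Since $t^\zeta\ll\eta$, equation (10) shows that these avalanches have

$$S_0\ge\frac{\eta}{2(1+kt)}\ge M^{-C}\frac{r^\zeta}{1+kr}.$$

The function $r^\zeta/(1+kr)$ grows at least like $r^{\zeta-1}$. Enlarging $r$ by a fixed power of $M$ therefore proves (13).

For (14), use the slope relation in (9) just beyond the avalanche, or at the free end. It gives $kS_0\lesssim\ell^{\zeta-1}$. By (10), $S_x\lesssim(x+1/k)\ell^{\zeta-1}$ for $x\le\ell$. Summing over dyadic ranges of $\ell$ with $\nu(\ell>R)\lesssim R^{-\zeta}$ gives

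$$\nu[S_x;\,\ell>r]\lesssim(x+1/k)/r .$$

Conversely, apply (13) at $R=Mr$. Avalanches with $kS_0\ge R^{\zeta-1}/2$ have rate $\gtrsim R^{-\zeta}$. By (10), they have $S_x\ge(x+1/k)R^{\zeta-1}/4$ for all $x\le r$, and in particular $\ell>r$. This gives the matching lower bound up to a factor $M$. Dividing by $\nu(\ell>r)\approx r^{-\zeta}$ proves (14). ∎

The condition on $\bar\mu$ was used only in the case $s<M$ of Lemma 4. That case does not occur for small $\delta$ when $\zeta>1$. Under the hypothesis of Theorem 2, both theorems therefore hold for bounded thresholds as well.

## Conclusions

For a tip-driven line in short-range disorder, the distributions of avalanche extension and size are determined, up to subpolynomial factors, by the width $W(r)$ and the length $m^{-2}$. This proves the two scaling relations and the crossover proposed in [5], in a form that does not assume a power law for $W$.

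When $W$ follows a power law with $\zeta>1$, the profile near the tip is linear. The error term in (10) has relative size $(x/\ell)^{\zeta-1}$. At $\zeta=5/4$ and the length $\ell\simeq2500$ used in [5], this is already $0.14$ at $x=1$. So slow a correction may account for the measured value $0.85$, although we have not shown that it does.

For a vortex dragged by a scanning probe [19], Theorem 2 predicts a tail exponent $\zeta/(\zeta-1)$ for large force drops. This offers a sensitive measurement of $\zeta$ from the driving force alone.

We have not proved that $\zeta$ exists or that it equals $5/4$. Removing the subpolynomial factors, finding the full shape function, and treating higher dimensions remain open.
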